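# Superprocess limits for competing populations with general life histories, with uniform averaging of ages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a superprocess limit for trait- and age-structured populations with competition and mutation whose fast dynamics is a general critical Crump–Mode–Jagers process. We also prove that the age distribution is at equilibrium uniformly in time, outside an explicit initial layer. For a single trait, the only moments required are those that appear in the limit. This extends and strengthens the theorem of Méléard and Tran, in which the fast birth and death rates are equal and bounded. On compact trait spaces we also determine exactly when their conclusion holds.

## 1. Introduction

### Previous results

Méléard and Tran [MT] study individuals of mass $1/n$ with a trait $x$ and an age $a$ that grows at speed $n$. In a population $X^n_t$, the birth rate is $nr(x,a)+b(x,a)$ and the death rate is $nr(x,a)+d(x,a)+X^n_tU(x,a)$. Their Theorem 3.1 states that the trait marginal converges to a nonlinear superprocess. Ages are treated through the time-integrated measure $X_t^n(dx,da)\,dt$, and the full process is said not to be tight. The proof needs the *same* bounded function $r$ in both rates, so that the terms of order $n$ cancel in the trait marginal. To my knowledge, this is still the best result combining competition, mutation and fast ageing.

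More general life histories have been treated without competition. Superprocess limits were obtained by Laplace functionals in [KS, DGL], and finite-dimensional limits of population counts in [S]. Lambert, Simatos and Zwart [LSZ] proved a functional limit for binary homogeneous Crump–Mode–Jagers (CMJ) processes. Xu [X] proved functional limits and collapse of the age structure for CMJ processes with finitely many types whose reproduction has an intensity. He also allows immigration and $n$-dependent life laws, which we do not consider.

With interaction, [FHJK] treats a bounded number of generations. The recent slow–fast theorem [M26] gives convergence of the full Markov process in measure, not in path space.

### What is new

1. **General life histories with competition.** The fast dynamics need only be critical over a lifetime. We allow unequal or unbounded rates, litters, cell division, and dependence between lifetime and reproduction.
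2. **Uniform averaging.** The full trait–age process converges in path space away from time $0$. We identify the initial layer and characterize tightness on $[0,\infty)$. In particular, the full process of [MT] *is* tight when started at age equilibrium.
3. **Minimal moments.** For one trait we need only finite offspring variance, finite mean lifetime and finite mean generation time.
4. **The range of validity of [MT].** Their theorem needs an additional hypothesis. On a compact trait space, the necessary and sufficient one is that the mean lifetime be finite and continuous in the trait.

Our slow variable is the "coming generation" underlying Nerman's martingale [N]. Local equilibrium is identified by compactness and the Choquet–Deny lemma, as in Feller's proof of the renewal theorem [F]. Controlling order $n$ short windows simultaneously follows the idea of Bramson's state space collapse [B]. The estimate that avoids extra moments is Lemma 6.

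## 2. Model and results

The trait space $E$ is a locally compact separable metric space. For such a space $S$, let $\mathcal M(S)$ be the finite measures with the weak topology. We use the metric
$$\operatorname{dist}(\mu,\nu)=\sum_{i\ge0}2^{-i}\big(|\mu(f_i)-\nu(f_i)|\wedge1\big),$$
where $f_0=1$ and $(f_i)_{i\geq1}$ is dense in $C_0(S)$. We write $\mathbb D$ for Skorokhod space.

A *life history* is a lifetime $L\in(0,\infty)$ together with a finite point measure $\xi$ on $(0,L]$, the ages at childbearing. Its law $P_x$ depends measurably on the trait $x$. Put
$$N=\xi((0,\infty)),\qquad F_x=E_x\xi,\qquad \sigma^2(x)=\operatorname{Var}_xN,$$
$$S_x(a)=P_x(L>a),\qquad R_x(a)=F_x((a,\infty)),\qquad \tau(x)=\int_0^\infty R_x(a)\,da.$$
Also put $h_x=S_x+R_x$ and $\bar h=\sup_xh_x$. A child of a mother with trait $x$ and age $a$ has trait law
$$\Pi_n(x,a,\cdot)=(1-p(x,a))\delta_x+p(x,a)\pi_n(x,\cdot),$$
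where $\pi_n$ is a probability kernel.

The $n$-th population evolves in time $u\ge0$, and ages grow at speed one. Let $Z^n_u=n^{-1}\sum\delta_{(x,a)}$, summed over living individuals.

* A newborn with trait $x$ draws $(L,\xi)$ from $P_x$. For each point $a$ of $\xi$ it independently draws a trait $y$ from $\Pi_n(x,a,\cdot)$. This gives its *schedule* $\zeta=\sum\delta_{(a,y)}$. Unless killed, it is alive at ages in $[0,L)$ and has the scheduled children.
* A living individual has *extra* children at rate $b(x,a,Z^n_u)/n$, with trait law $\Pi_n(x,a,\cdot)$. It is *killed* at rate $d(x,a,Z^n_u)/n$, which cancels the rest of its schedule.
* Each of the finitely many initial individuals has a trait $x$, an age $a$, a remaining lifetime $\ell>0$, and a finite schedule in $(0,\ell]\times E$. Let $G^n=n^{-1}\sum\delta_{(x,a,\ell)}$, and let $I^n$ be $n^{-1}$ times the sum of these schedules.

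A birth is *pending* if it has been scheduled but has neither occurred nor been cancelled. Let $W^n_u=n^{-1}\sum\delta_y$, summed over the traits of pending births, and set
$$X^n_t=Z^n_{nt},\qquad Y^n_t=W^n_{nt}.$$

### Hypotheses

**(H1)** Each $F_x$ is a non-arithmetic probability measure. The maps $x\mapsto F_x$ and $x\mapsto P_x(L\in\cdot)$ are weakly continuous, and $\sigma^2$ is continuous. For some $\delta>0$, $\sup_xF_x((0,\delta])\le1/2$. (The last condition is automatic for compact $E$.)

**(H2)** As $q\to\infty$, we have $\sup_xE_x[N^2;N>q]\to0$ and $\eta(q):=\sup_x\int_q^\infty h_x(a)\,da\to0$.

**(H3)** The function $p$ is continuous. There is a linear space $\mathcal D\subset C_b(E)$, containing $1$ and with uniform closure containing $C_0(E)$, such that $A_nf:=n(\pi_nf-f)$ converges uniformly to some $Af\in C_b(E)$ for each $f\in\mathcal D$. There are $\psi_m\in\mathcal D$ with $0\le\psi_m\le1$, with $1-\psi_m$ compactly supported, with $\psi_m\to0$ pointwise, and with $\|A\psi_m\|_\infty\to0$. (For compact $E$ take $\psi_m=0$.)

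**(H4)** The functions $b,d$ are jointly continuous, $0\le b\le\bar b$, and $0\le d(x,a,\mu)\le\bar d\,(1+\mu(1))$.

**(H5)** The initial data are deterministic, and $G^n\to G$ in $\mathcal M(E\times\mathbb R_+^2)$ and $I^n\to I$ in $\mathcal M(\mathbb R_+\times E)$. Put $Y_0=I(\mathbb R_+\times\cdot)$.

For uniform averaging we also use

**(H2⁺)** $\int_0^\infty\bar h(a)\,da<\infty$.

### The limit

For $\nu\in\mathcal M(E)$ define
$$\Phi\nu(dx,da)=\nu(dx)\frac{S_x(a)}{\tau(x)}\,da,\qquad \bar p(x)=\int p(x,a)F_x(da),\qquad\lambda=\frac{\bar p}{\tau},\qquad\gamma=\frac{\sigma^2}{\tau},$$
$$g(x,\nu)=\frac1{\tau(x)}\int_0^\infty\big[b(x,a,\Phi\nu)S_x(a)-d(x,a,\Phi\nu)R_x(a)\big]\,da.$$
A continuous $\mathcal M(E)$-valued process $Y$ started at $Y_0$ *solves (MP)* if, for all $f\in\mathcal D$,
$$M^f_t=Y_t(f)-Y_0(f)-\int_0^tY_s\big(\lambda Af+g(\cdot,Y_s)f\big)\,ds$$
is a local martingale with $\langle M^f\rangle_t=\int_0^tY_s(\gamma f^2)\,ds$. Since $g$ is bounded above, Gronwall's lemma bounds $\mathbb EY_t(1)$, so these are square-integrable martingales.

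For a measure $B$ on $\mathbb R\times E$, define $B*F$ by $(B*F)(\varphi)=\iint\varphi(s+a,x)F_x(da)B(ds,dx)$. Put $B^0=\sum_{k\ge0}I*F^{*k}$. The *initial layer* is
$$z_u(f)=\int f(x,a+u)1_{\{\ell>u\}}\,dG+\int_{s\le u}f(x,u-s)S_x(u-s)\,B^0(ds,dx).$$

**Theorem 1.** Assume (H1)–(H5), and let $T<\infty$. The limits in (b)–(d) are in probability.

**(a)** $(Y^n)$ is tight in $\mathbb D([0,\infty),\mathcal M(E))$, and every limit point solves (MP).

**(b)** $\int_0^T\operatorname{dist}(X^n_t,\Phi Y^n_t)\,dt\to0$.

**(c)** Under (H2⁺), whenever $n\varepsilon_n\to\infty$,
$$\sup_{\varepsilon_n\le t\le T}\operatorname{dist}(X^n_t,\Phi Y^n_t)\to0.$$

**(d)** Suppose the time marginal of $I$ and the $\ell$-marginal of $G$ have no atoms. Then $\sup_{u\le q}\operatorname{dist}(X^n_{u/n},z_u)\to0$ for every $q$. If also (H2⁺) holds, then $(X^n)$ is tight in $\mathbb D([0,\infty),\mathcal M(E\times\mathbb R_+))$ if and only if $z_u=\Phi Y_0$ for all $u$. In that case (c) holds with $\varepsilon_n=0$.

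**(e)** (MP) has a unique solution in law under the following condition.

> **(U)** $\inf\sigma^2>0$, and the closure of $\lambda A$ on some subspace of $\mathcal D\cap C_0(E)$ generates a conservative Feller semigroup on $C_0(E)$.

Thus, when (MP) has a unique solution $Y$, we have $Y^n\Rightarrow Y$. Under (H2⁺) we then have $(Y^n,X^n)\Rightarrow(Y,\Phi Y)$ in $\mathbb D([\varepsilon,\infty))$ for every $\varepsilon>0$.

The theorem extends to random initial data satisfying (H5) in probability, by conditioning along almost surely convergent subsequences.

Part (e) is classical and is the uniqueness argument used in [MT]. We state its hypothesis explicitly because $\lambda$ may vanish. The semigroup condition holds, for example, if $E$ is compact, $(A,\mathcal D)$ is a Feller generator and $\bar p>0$ [Do].

For one trait, (H2) and (H2⁺) say exactly that $\sigma^2$, $EL$ and $\tau$ are finite. All three appear in the limit. Note also that $g$ weights fertility by survival $S_x$, but mortality by remaining reproduction $R_x$. These are Hamilton's forces of selection [H]. They coincide in the model of [MT].

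### The model of Méléard and Tran

Let $r\ge0$ be continuous on $E\times\mathbb R_+$ and bounded on $E\times[0,1]$. Let $b,d,U\geq0$ be bounded and continuous. Assume (H3), and that $X_0^n$ converges in probability to a deterministic $X_0$. Write $\bar X^n$ for the trait marginal, and put
$$S_x(a)=e^{-\int_0^ar(x,s)ds},\qquad\tau(x)=\int_0^\infty S_x(a)\,da,\qquad\widehat m(x,a)=S_x(a)/\tau(x).$$

**Corollary 2.** Suppose that
$$\lim_{q\to\infty}\sup_x\int_q^\infty S_x(a)\,da=0.\tag{UI}$$
Then $(\bar X^n)$ is tight, and its limit points solve the martingale problem of [MT, Theorem 3.1]. It converges under (U).

If moreover $\int_0^\infty\sup_xS_x(a)\,da<\infty$, then for $n\varepsilon_n\to\infty$,
$$\sup_{\varepsilon_n\le t\le T}\operatorname{dist}\big(X^n_t,\ \bar X^n_t(dx)\widehat m(x,a)da\big)\to0\quad\text{in probability}.$$
In this case $(X^n)$ is tight on $[0,\infty)$ if and only if $X_0=\bar X_0(dx)\widehat m(x,a)da$.

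This covers the example $r(x,a)=xa$ of [MT, §4.2], which violates their boundedness assumption.

**Proposition 3.** Let $E$ be compact. Then (UI) holds if and only if $\tau$ is finite and continuous. If $\tau(x)=\infty$, then $\widehat m(x,\cdot)$ is not a probability density. If $\tau$ is finite but discontinuous, the conclusion of [MT, Theorem 3.1] is false for some admissible data. Both failures can occur under [MT, Assumption 2.1].

## 3. First moments

By changing the unit of time, assume $\delta=1$. Then $R_x\geq1/2$ on $[0,1]$, and $1/2\le\tau\le C$. Fix $T$ and put $J=\lceil n(T+1)\rceil$. The *windows* are the intervals $(j-1,j]$, $1\le j\le J$.

We often omit the superscript $n$, and "w.h.p." means with probability tending to one. Constants $C$ do not depend on $n$ or on the integer $K$ introduced in §4. Constants $C_K$ may depend on $K$.

We use three elementary facts.

* If $x_m\to x$, then $S_{x_m}\to S_x$ and $R_{x_m}\to R_x$ almost everywhere, hence in $L^1$ by (H2). It follows that $\tau,\lambda,\gamma,g,\Phi$ are continuous. Also $-C(1+\nu(1))\le g(x,\nu)\le C$.
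* By (H3), $\pi_nf\to f$ uniformly for $f\in C_0(E)$. So $\pi_n(x_n,\cdot)\to\delta_x$ whenever $x_n\to x$.
* Each $h_x$ is nonincreasing, with uniformly bounded integral. So $\bar h(a)\le C/(1+a)$.

For large $c$, we have $\int e^{-ca}F_x(da)+\bar b/c\le3/4$ for all $x$. Summing over generations shows that the expected number of births in bounded time is finite. In particular, the process does not explode.

Number the births after time $0$ chronologically, breaking ties before the newborns draw their histories. Birth $k$ has time $s_k$, trait $x_k$ and history $\omega_k=(L_k,\zeta_k)$, with $N_k$ scheduled children at ages $\xi_k$. Let $\mathbb E_k$ denote conditional expectation given everything that precedes the draw of $\omega_k$, including $s_k$ and $x_k$.

For $f\in\mathcal D$, write $\zeta_k(f)=\int f(y)\zeta_k(da,dy)$ and $\Delta_k=\zeta_k(f)-\mathbb E_k\zeta_k(f)$. Criticality gives $\mathbb E_k\zeta_k(f)=f(x_k)+n^{-1}(\bar pA_nf)(x_k)$. Therefore
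$$W_u(f)=W_0(f)+\frac1n\sum_{s_k\le u}\Big(\Delta_k+\frac{(\bar pA_nf)(x_k)}n\Big)+\frac1n\sum_{\substack{s_k\le u\\k\text{ extra}}}f(x_k)-\frac1n\sum_{\substack{\text{cancelled}\\\text{by time }u}}f(y).\tag{1}$$

We will also use the following observation.

> **(∗)** Every birth in $(j-1,j]$ was pending at time $j-1$, or is extra, or was scheduled at an age at most $1$ by a mother born earlier in the same window.

**Lemma 4.** Let $f\in\mathcal D$ with $0\le f\le1$. Put $\alpha=\|A_nf\|_\infty$ and $\kappa=W_0(f)+Z_0(f)+\alpha$. For large $n$ and all $w>0$,
$$\mathbb P\Big(\sup_{u\le J}W_u(f)\ge w\Big)\le C\kappa/w.$$
Consequently, for each $\varepsilon>0$ there is a compact subset of $\mathcal M(E)$ containing $\{W^n_u:u\le J\}$ with probability at least $1-\varepsilon$, for all $n$.

*Proof.* Put $w_j=\mathbb EW_j(f)$ and $\Lambda_j(f)=n^{-1}\mathbb E\sum_{s_k\le j}f(x_k)$. Let $e_j$ be the part of $\Lambda_j(f)$ due to extra births. We have $\Pi_nf\le f+\alpha/n$. Identity (1), the bound $\sup_xE_xL<\infty$, and (∗) give, respectively,
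$$w_j\le W_0(f)+\frac\alpha n\Lambda_j(1)+e_j,$$
$$e_j\le\frac{\bar b}n\int_0^j\mathbb EZ_u(f+\alpha/n)\,du\le\frac Cn\big[jZ_0(f+\alpha/n)+\Lambda_j(f+\alpha/n)\big],$$
$$\Lambda_j(f)\le\sum_{i<j}w_i+e_j+\tfrac12\Lambda_j(f+\alpha/n).$$

Suppose that $\alpha\Lambda_J(1)/n\le C\kappa$. For large $n$ and $j\le J$, these inequalities imply
$$\Lambda_j(f)\le C\kappa+4\sum_{i<j}w_i,\qquad w_j+e_j\le C\kappa+\frac Cn\sum_{i<j}w_i.$$
Gronwall's lemma gives $w_j+e_j\le C\kappa$ and $\Lambda_J(f)\le Cn\kappa$. The supposition holds for $f=1$, since then $\alpha=0$. Hence $\Lambda_J(1)\le Cn$, and so the supposition holds for every $f$.

In (1), drop the last term and replace $\bar pA_nf$ by $\alpha$. The result is a nonnegative submartingale dominating $W(f)$, with mean at most $C\kappa$ at time $J$. Doob's inequality gives the first claim.

For the second, apply the first to $1$ and to $\psi_m$. For $\psi_m$ we have $\lim_m\limsup_n\kappa=0$. Finitely many values of $n$ are handled by enlarging the compact sets of traits, and Prokhorov's theorem concludes. ∎

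## 4. Estimates that are uniform over windows

Fix an integer $K\geq1$. A birth is *counted* if it occurs by time $J$ and is among the first $Kn$ births of its window. This is known before its history is drawn. Write $\sum'$ for sums over counted births. Put $N^*=1+N$ and
$$v(m)=\sup_xE_x[(N^*)^2;N^*>m],$$
which tends to $0$ by (H2).

**Lemma 5.** Let $\varphi$ be measurable with $|\varphi(s,x,\omega)|\le cN^*1_{\{|s|\le c\}}$ for some $c$. Then, in probability,
$$\max_{0\le j\le J}\Big|\frac1n{\sum_k}'\big[\varphi(s_k-j,x_k,\omega_k)-\mathbb E_k\varphi(s_k-j,x_k,\omega_k)\big]\Big|\to0.\tag2$$
Also, $n^{-1}\max_{k\text{ counted}}N_k^*\to0$ in probability.

*Proof.* For each $j$, the sum consists of at most $(2c+2)Kn$ predictably selected martingale differences. Split $\varphi$ according to whether $N^*\le m$. Apply Azuma's inequality to the bounded part and Chebyshev's inequality to the rest. The probability that the maximum exceeds $\varepsilon$ is at most
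$$(J+1)\Big(2e^{-n\varepsilon^2/(C_Km^2)}+\frac{C_Kv(m)}{n\varepsilon^2}\Big).$$
Let $n\to\infty$ and then $m\to\infty$. Finally, $\mathbb P(\max N_k^*>\varepsilon n)\le KnJ\,v(\varepsilon n)/(\varepsilon n)^2\to0$. ∎

Put $\chi_k(a)=1_{\{L_k>a\}}+\xi_k((a,\infty))$. This function is nonincreasing and at most $N_k^*$, and $\mathbb E_k\chi_k(a)=h_{x_k}(a)$. Define
$$O_q(u)=\frac1n{\sum_{s_k\le u-q}}'\chi_k(u-s_k).$$
It bounds the mass of counted individuals of age at least $q$, together with their pending births.

**Lemma 6.** For $q\ge2$ and $\varepsilon>0$:

1. $\mathbb E\int_0^JO_q(u)\,du\le KJ\eta(q)$.
2. W.h.p., $\ \sup_{u\le J}O_q(u)\le\varepsilon+4K\sum_{q/2-1\le l\le J}\bar h(l/2)$, where the sum is over integers $l$.

*Proof.* Part 1 holds because there are at most $KnJ$ counted births and $\mathbb E_k\int_q^\infty\chi_k\le\eta(q)$.

For part 2, we use coarser time grids for larger families. Recall that if $U_k\in[0,1]$ is determined once $\omega_k$ is drawn, then $\exp\sum_k(U_k-2\mathbb E_kU_k)$ is a supermartingale. Hence
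$$\mathbb P\Big(\sum U_k>2\sum\mathbb E_kU_k+y\Big)\le e^{-y}.\tag3$$

Say that birth $k$ has *class* $i$ if $2^{-i-1}n<N_k^*\le2^{-i}n$. Fix $i_0$. By Lemma 5, w.h.p. every counted birth has class at least $i_0$.

For class $i$ use the grid of mesh $d_i=n4^{-i}$ in $[0,J]$, which has at most $C4^i$ points. For a grid point $t$, put
$$O^i(t)=\frac1n{\sum_k}'1_{\{k\text{ has class }i\}}1_{\{t-s_k\ge d_i\vee(q/2)\}}\chi_k(t-s_k).$$
Let $\bar O^i(t)$ be the same sum with $\mathbb E_k$ applied to the $k$-th term.

If $d_i\ge1$, let $n_i(t)$ be the number of counted class $i$ births in $(t-d_i,t+d_i]$. Otherwise put $n_i(t)=0$. The conditional probability of class $i$ is at most $C4^i/n^2$. So for $d_i\geq1$, the conditional means of the terms of $n_i(t)$ sum to at most $Kn(2d_i+2)C4^i/n^2\le C_K$.

Apply (3) with $y=2i$ to $2^iO^i(t)$ and to $n_i(t)$. Outside an event of probability at most $C\sum_{i\ge i_0}(4/e^2)^i$, we get, for all $i\ge i_0$ and all grid points,
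$$O^i(t)\le2\bar O^i(t)+2i\,2^{-i},\qquad n_i(t)\le C_K+2i.\tag4$$

Now let $u\le J$, and let $t_i$ be the grid point with $t_i\le u<t_i+d_i$. Note that
$$t_i-s_k\ge d_i\quad\Longrightarrow\quad t_i-s_k\ge(u-s_k)/2.\tag5$$
Consider a counted class $i$ birth with $s_k\le u-q$.

* If $t_i-s_k\ge d_i$, it appears in $O^i(t_i)$ by (5), and $\chi_k(u-s_k)\le\chi_k(t_i-s_k)$.
* Otherwise $2d_i>u-s_k\geq2$, so it is included in $n_i(t_i)$. It contributes at most $2^{-i}$ to $O_q(u)$.

Thus (4) gives
$$O_q(u)\le2\sum_{i\geq i_0}\bar O^i(t_i)+\sum_{i\ge i_0}(C_K+4i)2^{-i}.$$
By (5) and monotonicity, we may replace the argument $t_i-s_k$ of $\chi_k$ in $\bar O^i(t_i)$ by $(u-s_k)/2$, which does not depend on $i$. Since the classes are disjoint,
$$\sum_i\bar O^i(t_i)\le\frac1n{\sum_{s_k\le u-q/2}}'h_{x_k}\Big(\frac{u-s_k}2\Big)\le2K\sum_{q/2-1\le l\le J}\bar h(l/2).$$
The last step uses that a unit interval contains at most $2Kn$ counted births. As $i_0$ is arbitrary, part 2 follows. ∎

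Let $\theta$ be the first time at which some window receives its $Kn$-th birth, with $\theta=\infty$ if none does. Put
$$\beta_u=\frac1n{\sum_{u-1<s_k\le u}}'\delta_{x_k}.$$
For $u\le J$ with $u<\theta$, all births so far are counted, so
$$Z_u(1)\le Z_0(1)+K(q+2)+O_q(u).\tag6$$

**Lemma 7.**

1. W.h.p., $Z_u(1)\le\log^2n$ for $u<\theta\wedge J$, and each window contains at most $\sqrt n$ extra births and killings up to time $\theta\wedge J$. The number of initially scheduled births cancelled by that time is $o(n)$ in probability.
2. $\limsup_n\mathbb P(\theta\le J)\le C/K$.
3. For each $\varepsilon>0$ there is a compact $\Gamma\subset E$ with $\limsup_n\mathbb P\big(\theta>J,\ \max_j\beta_j(\Gamma^c)>\varepsilon\big)\le\varepsilon$.

*Proof.* The mass bound follows from (6), Lemma 6 and $\bar h(a)\le C/(1+a)$. Stop the process if its mass exceeds $\log^2n$. Until then, extra births and killings have total rate at most $C\log^4n$. A Poisson tail bound and a union bound over windows give the bound $\sqrt n$.

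In the stopped process, a birth initially scheduled for a time at most $q$ is cancelled with probability at most $Cq(\log^2n)/n$. The other initially scheduled births have mass $I^n((q,\infty)\times E)$, which is uniformly small for large $q$. This proves part 1.

Let $f\in\mathcal D$ with $0\le f\le1$. Apply Lemma 5 to
$$\varphi=1_{\{-1<s\le0\}}\int1_{\{a\le1\}}f(y)\,\zeta(da,dy).$$
Together with (∗) and part 1, this gives
$$\beta_j(f)\le W_{j-1}(f)+\tfrac12\beta_j(f)+o_{\mathbb P}(1),$$
uniformly over $j\le J$ with $j-1<\theta$. Hence $\beta_j(f)\le2W_{j-1}(f)+o_{\mathbb P}(1)$.

The window containing $\theta$ has $\beta_j(1)=K$, so Lemma 4 with $f=1$ gives part 2. Taking $f=\psi_m$ gives part 3. ∎

## 5. Local equilibrium

Let $V_u=n^{-1}\sum\delta_{(x,a,y)}$, summed over pending births whose mother was born after time $0$. Here $(x,a)$ is the mother's current trait and age, and $y$ is the child's trait. Put
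$$\Psi\nu(dx,da,dy)=\nu(dx)\frac{R_x(a)}{\tau(x)}\,da\,\delta_x(dy),$$
$$\Xi_u=(Z_u,V_u,\beta_u),\qquad\mathcal L\nu=(\Phi\nu,\Psi\nu,\tau^{-1}\nu).$$
The map $\mathcal L$ is continuous. Let $\operatorname{err}_n(u)$ be the sum of the three distances between the components of $\Xi_u$ and $\mathcal LW_u$.

Let $\mathfrak F$ be the countable family of functions
$$\phi(s)f(x,L),\qquad\phi(s)\int\tilde f(x,a,y)\,\zeta(da,dy),\qquad1_{\{-1<s\le0\}}N1_{\{N>m\}}\quad(m\in\mathbb N).$$
Here $f$ and $\tilde f$ run through the sequences defining $\operatorname{dist}$. The function $\phi$ runs through a countable subset of $C_c(\mathbb R)$ that contains a dense subset of $C_c((-m,m))$ for each $m$.

The next lemma is deterministic.

**Lemma 8.** Along a sequence $n\to\infty$, take realizations with $\theta>J$ and times $u_n\in[0,nT]$. Suppose that:

* **(R1)** the convergence (2) holds for every $\varphi\in\mathfrak F$;
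* **(R2)** each window has at most $\sqrt n$ extra births and killings, and $o(n)$ initially scheduled births are cancelled by time $J$;
* **(R3)** $\inf_{\Gamma\text{ compact}}\limsup_n\max_j\beta_j(\Gamma^c)=0$;
* **(R4)** $\lim_{q\to\infty}\limsup_nO_q(u_n-c)=0$ for each integer $c\ge0$.

Then:

(i) If $u_n\to\infty$, then $\operatorname{err}_n(u_n)\to0$.

(ii) If $u_n\to u<\infty$ and the non-atomicity in Theorem 1(d) holds, then $Z_{u_n}\to z_u$.

*Proof.* It suffices to prove the conclusion along a further subsequence of any subsequence. Put $j_n=\lfloor u_n\rfloor$ in case (i) and $j_n=0$ in case (ii). We may assume that $t_n:=u_n-j_n\to t$.

*Step 1: local limits.* Define
$$B_n=\frac1n{\sum_k}'\delta_{(s_k-j_n,x_k)},\qquad B^L_n=\frac1n{\sum_k}'\delta_{(s_k-j_n,x_k,L_k)},\qquad B^\zeta_n=\frac1n{\sum_k}'\delta_{(s_k-j_n,x_k)}\otimes\zeta_k.$$
*Local convergence* will mean convergence against bounded continuous functions that vanish for large $|s|$, where $s$ is the first coordinate.

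Each window has $B_n$-mass at most $K$. By (R3), we may therefore assume that $B_n\to B$ locally, where $B$ has uniformly bounded mass on unit time intervals.

The function $x\mapsto E_xf(x,L)$ is continuous. The functions $x\mapsto\iint\tilde f(x,a,y)\Pi_n(x,a,dy)F_x(da)$ converge boundedly and locally uniformly to the continuous function $\int\tilde f(x,a,x)F_x(da)$. Hence (R1) gives
$$B_n^L\to B(ds,dx)P_x(L\in d\ell),\qquad B_n^\zeta\to B(ds,dx)F_x(da)\delta_x(dy).\tag7$$
The convergence is local, and not only vague, because $f=1$ and $\tilde f=1$ are included.

*Step 2: extra births and killings are locally negligible.* Fix $c$. By (R2), there are $O(\sqrt n)$ such events in $[j_n-c,j_n+c]$. Consider the mothers that are both born and killed in this interval. They lose at most
$$mO(\sqrt n)+\sum_{|s_k-j_n|\le c}N_k1_{\{N_k>m\}}$$
scheduled births. By (R1), this is at most $(2c+2)Kv(m)n+o(n)$. Since $m$ is arbitrary, the loss is $o(n)$.

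*Step 3: the renewal equation.* Let $0\le\varphi\in C_c(\mathbb R\times E)$. Choose an integer $c$ such that all births contributing to $B_n(\varphi)$ occur after time $u_n-c$. Extra births contribute $o(1)$. We sort the scheduled births by their mothers.

* Initial mothers contribute $I_*(\varphi)+o(1)$, by (H5) and (R2). Here $I_*=0$ in case (i) and $I_*=I$ in case (ii).
* Mothers born in $(0,u_n-c-q]$ contribute at most $\|\varphi\|_\infty O_q(u_n-c)$.
* By Step 2, later mothers contribute $\int1_{\{s>t_n-c-q\}}\varphi(s+a,y)\,dB_n^\zeta+o(1)$.

Let $n\to\infty$ using (7), for $q$ outside a countable set. Then let $q\to\infty$ using (R4). We obtain
$$B=I_*+B*F.\tag8$$

*Step 4: solving (8) in case (i).* Disintegrate $B(ds,dx)=B_x(ds)\mu_0(dx)$ with $\mu_0$ finite. For $\mu_0$-almost every $x$, the measure $B_x$ is locally finite and satisfies $B_x=B_x*F_x$. Put
$$w_x(u)=\int_{s\le u}R_x(u-s)\,B_x(ds).$$
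By (7) and (R4), the masses $B_n^\zeta(s<t_n<s+a)$ are bounded. The portmanteau theorem then gives $\int w_x(t)\mu_0(dx)<\infty$.

For $u<u'$, compute the $B_x\otimes F_x$-measure of $\{s\le u',\ s+a>u\}$ in two ways:
$$w_x(u)+B_x((u,u'])=w_x(u')+(B_x*F_x)((u,u']).$$
So $w_x$ is a finite constant for almost every $x$. Since $R_x\ge1/2$ on $[0,1]$, we get $B_x([u-1,u])\le2w_x$ for all $u$.

For $\phi\in C_c(\mathbb R)$, the function $\phi*B_x$ is therefore bounded, continuous, and invariant under convolution with $F_x$. The Choquet–Deny lemma [F, §XI.9] says that such a function is constant when $F_x$ is non-arithmetic. Thus $B_x$ is a multiple of Lebesgue measure, and $B=ds\,\mu(dx)$ for a finite measure $\mu$.

*Step 5: conclusion in case (i).* Let $f\in C_b(E\times\mathbb R_+)$. By Step 2, $Z_{u_n}(f)$ differs from
$$\int f(x,t_n-s)1_{\{t_n-q<s\le t_n<s+\ell\}}\,dB_n^L\tag9$$
by at most $\|f\|_\infty\big(O_q(u_n)+G^n(\ell>u_n)\big)+o(1)$. The boundary of the limiting region is null for the limit in (7). So (9) tends to $\int\mu(dx)\int_0^qf(x,a)S_x(a)\,da$. Letting $q\to\infty$ gives $Z_{u_n}\to\Phi\nu$, where $\nu=\tau\mu$.

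The same argument with $B_n^\zeta$ gives $V_{u_n}\to\Psi\nu$. Also $\beta_{u_n}\to\mu$. Finally, $W_{u_n}$ differs from the $y$-marginal of $V_{u_n}$ by mass at most $I^n((u_n,\infty)\times E)\to0$. Hence $W_{u_n}\to\nu$, and continuity of $\mathcal L$ proves (i).

*Step 6: case (ii).* Now $B$ is carried by $\{s\ge0\}$, and $\int e^{-2s}dB<\infty$. Since $\int e^{-2a}F_x(da)\le\frac12+e^{-2}<1$, iterating (8) gives $B=B^0$. Its time marginal has no atoms. So (9), with $q>u$, converges to the second term of $z_u(f)$. The initial individuals give the first term, because $G(\ell=u)=0$ and only $o(n)$ of them have been killed. ∎

**Proposition 9.** In probability, $\int_0^T\operatorname{err}_n(nt)\,dt\to0$. Under (H2⁺), also $\sup_{n\varepsilon_n\le u\le nT}\operatorname{err}_n(u)\to0$ whenever $n\varepsilon_n\to\infty$. The first assertion of Theorem 1(d) holds.

*Proof.* We start with the second assertion. Fix $\varepsilon>0$, and choose $K$ with $\limsup_n\mathbb P(\theta\le J)<\varepsilon$. Let $\Omega_{n,m}$ be the event on which:

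* the maximum in (2) is at most $1/m$ for the first $m$ members of $\mathfrak F$;
* the $\sqrt n$ bound in (R2) holds, and at most $n/m$ initially scheduled births are cancelled by time $J$;
* $\max_j\beta_j(\Gamma_m^c)\le1/m$;
* $\sup_{u\le J}O_{q_m}(u)\le1/m$.

By Lemmas 5–7, we can choose compact sets $\Gamma_m$ and numbers $q_m$ such that $\limsup_n\mathbb P(\{\theta>J\}\setminus\Omega_{n,m})<\varepsilon2^{-m}$. If $m_n\to\infty$ slowly enough, then
$$\Omega_n=\{\theta>J\}\cap\bigcap_{m\le m_n}\Omega_{n,m}$$
has probability at least $1-2\varepsilon$ for large $n$.

Every sequence of realizations in $\Omega_n$, with any times $u_n$, satisfies (R1)–(R4). By Lemma 8(i), the supremum of $\operatorname{err}_n(u)$ over $\Omega_n$ and $u\in[n\varepsilon_n,nT]$ tends to zero.

For the first assertion, use the same argument on the product of the probability space with $[0,T]$, carrying normalized Lebesgue measure, and take $u_n=nt$. Replace the last condition by
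$$O_{q_m}(nt-c)\le1/m\quad\text{for }c=0,\dots,m.$$
Lemma 6(1) and Markov's inequality control this condition without (H2⁺). Discard the times $t<n^{-1/2}$. We obtain $\operatorname{err}_n(nt)\to0$ in $\mathbb P\otimes dt$-measure, which suffices because $\operatorname{err}_n$ is bounded.

For bounded $u_n$, (R4) is automatic. The path $z$ is continuous, by non-atomicity and dominated convergence. So the same argument with Lemma 8(ii) gives the last assertion. ∎

This proves Theorem 1(b) and (c).

## 6. The martingale problem

Fix $f\in\mathcal D$ and $K$. For two processes, write $\approx$ if the supremum over $t\le T$ of their absolute difference, multiplied by $1_{\{\theta>J\}}$, tends to zero in probability.

### Averaging

Let $\Theta$ be a continuous function of $(Z,V,\beta)$ with $|\Theta|\le C(1+Z(1))(1+V(1))+C\beta(1)$. We claim that
$$\int_0^t\Theta(\Xi_{ns})\,ds\approx\int_0^t\Theta(\mathcal LY^n_s)\,ds.\tag{10}$$
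By Lemma 4, we may restrict to the event that $W$ stays in a fixed compact set. By Proposition 9, the difference of the integrands then tends to zero in $\mathbb P\otimes ds$-measure. By (6) and $V(1)\le W(1)$, it is bounded on $\{\theta>J\}$ by a constant times $q+O_q(ns)$, for every $q\ge2$. Lemma 6(1) now gives uniform integrability, which proves (10).

For $\phi\in C_b(E)$, it follows that
$$\frac1{n^2}{\sum_{s_k\le nt}}'\phi(x_k)=\int_0^t\beta_{ns}(\phi)\,ds+O(K/n)\approx\int_0^tY^n_s(\phi/\tau)\,ds.\tag{11}$$
By Lemma 7(3), $\phi$ on the left may be replaced by a uniformly bounded sequence that converges to it locally uniformly.

### The terms of (1)

Put
$$M^{n,K}_t=\frac1n{\sum_{s_k\le nt}}'\Delta_k,\qquad Q^{n,K}_t=\frac1{n^2}{\sum_{s_k\le nt}}'\mathbb E_k\Delta_k^2.$$
For a newborn of trait $x$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big(\zeta(f)-Nf(x)\big)^2\le E_xN^2\int(f(y)-f(x))^2\pi_n(x,dy).$$
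The right side tends to zero locally uniformly. So the variance of $\zeta(f)$ converges boundedly and locally uniformly to $\sigma^2f^2$. By (11),
$$Q^{n,K}_t\approx\int_0^tY^n_s(\gamma f^2)\,ds.\tag{12}$$
Also by (11), the mutation term of (1) at $u=nt$ is $\approx\int_0^tY_s^n(\lambda Af)\,ds$.

Cancellations of initially scheduled births are negligible by Lemma 7(1). The extra births and the other cancellations have respective compensators
$$\int_0^tZ_{ns}\big(b(\cdot,Z_{ns})\Pi_nf\big)\,ds,\qquad\int_0^t\!\!\int d(x,a,Z_{ns})f(y)\,V_{ns}(dx,da,dy)\,ds.$$
The corresponding martingales have predictable brackets at most
$$C\,\frac{1+\max_{s_k\le nT}N_k}{n}\int_0^T(1+Z_{ns}(1))(1+W_{ns}(1))\,ds.$$
On $\{\theta>J\}$ this tends to zero in probability, by Lemmas 4–6 and (6). Lenglart's inequality shows that both martingales are $\approx0$. Since $\Pi_nf=f+O(1/n)$, we may apply (10) to the compensators. We obtain
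$$Y^n_t(f)\approx Y^n_0(f)+\int_0^tY^n_s\big(\lambda Af+g(\cdot,Y^n_s)f\big)\,ds+M^{n,K}_t.\tag{13}$$

### Proof of Theorem 1(a)

Split $\Delta_k$ according to whether $N_k^*\le m$, and recentre both parts. By Doob's inequality, the unbounded part of $M^{n,K}$ has mean squared supremum at most $C_Kv(m)$.

The bounded part has steps of size at most $Cm/n$, and at most $Kn(nh+2)$ steps in a time interval of length $h$. By the maximal Azuma inequality, its oscillation on such an interval exceeds $\varepsilon$ with probability at most
$$2\exp\Big(-\frac{\varepsilon^2}{C_Km^2(h+2/n)}\Big).$$
Hence $(M^{n,K})_n$ is tight with continuous limits, and $(\sup_{t\le T}|M^{n,K}_t|^2)_n$ is uniformly integrable. The processes $Q^{n,K}$ increase by at most $C_K(h+2/n)$ over an interval of length $h$. So they are bounded, and tight with continuous limits.

By (13), Lemma 4 and Lemma 7(2), $(Y^n(f))_n$ is tight with continuous limits. Jakubowski's criterion [J, Theorem 3.1] states that tightness in Skorokhod space follows from compact containment together with tightness of the images under a family of continuous functions that separates points and is closed under addition. Apply it to the functions $\nu\mapsto\nu(f)$, $f\in\mathcal D$. Thus $(Y^n)$ is tight. Its limits are continuous, because countably many of these functions separate points.

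Take a joint subsequential limit $(Y,(M^K,Q^K)_{K\ge1})$. The processes $M^{n,K}$ and $(M^{n,K})^2-Q^{n,K}$ are martingales, because on $\{s_k>ns\}$ the history up to time $ns$ is known before $\omega_k$ is drawn. By uniform integrability, $M^K$ and $(M^K)^2-Q^K$ are continuous martingales in the filtration generated by all the limit processes.

By (12), (13) and Lemma 7(2), with probability at least $1-C/K$ we have
$$M^K_t=M^f_t\quad\text{and}\quad Q^K_t=\int_0^tY_s(\gamma f^2)\,ds\qquad\text{for all }t\le T.$$
A uniform limit in probability of continuous local martingales is a continuous local martingale. Letting $K\to\infty$ shows that $Y$ solves (MP). ∎

### End of the proof of Theorem 1(d)

Suppose $(X^n)$ is tight on $[0,\infty)$. Then $\operatorname{dist}(X^n_{t_n},X^n_0)\to0$ in probability whenever $t_n\to0$. Taking $t_n=u/n$ gives $z_u=z_0$. Taking $t_n=n^{-1/2}$ and using (a) and (c) gives $z_0=\Phi Y_0$.

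Conversely, suppose $z\equiv\Phi Y_0$. Choose $q_n\to\infty$ so slowly that $q_n=o(n)$ and $\sup_{u\le q_n}\operatorname{dist}(Z^n_u,\Phi Y_0)\to0$ in probability. By (a), $\Phi Y^n_t$ is also uniformly close to $\Phi Y_0$ for $t\le q_n/n$. Part (c) covers $t\ge q_n/n$. So (c) holds with $\varepsilon_n=0$, and tightness of $(X^n)$ follows from that of $(\Phi Y^n)$. ∎

### Proof of Theorem 1(e)

Existence follows from (a). By uniform approximation, (MP) extends to the domain of the Feller generator in (U). For $g=0$, it is the Dawson–Watanabe martingale problem with a Feller motion and a bounded continuous branching rate $\gamma$. That problem is well posed [ER; P, §II.5].

For general $g$, stop a solution when its mass first reaches $m$. Until then $g/\gamma$ is bounded, since $\inf\gamma>0$. By Dawson's Girsanov theorem [D, §7.2; P, §IV.1], the stopped law has density
$$\exp\Big(\iint\frac{g(x,Y_s)}{\gamma(x)}\,M(ds,dx)-\frac12\int Y_s\Big(\frac{g(\cdot,Y_s)^2}{\gamma}\Big)ds\Big)$$
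with respect to the stopped law for $g=0$. Here $M$ is the martingale measure of the latter process, and the integrals run up to the stopping time. So the stopped law is determined. Letting $m\to\infty$ proves uniqueness. ∎

## 7. Proofs for the model of Méléard and Tran

**Proof of Corollary 2.** Let $L$ have hazard rate $r(x,\cdot)$. Given $L$, let $\xi$ be Poisson with intensity $r(x,a)\,da$ on $(0,L]$. Take $d(x,a,\mu)=d(x,a)+\mu U(x,a)$. Then $X^n$ is exactly the process of [MT].

In the clock $\int_0^ar$, births and death both have rate one. Hence $P_x(N=k)=2^{-k-1}$ and $\sigma^2=2$. Also $F_x(da)=rS_x\,da$ and $R_x=S_x$. So (H1), (H2) and (H4) hold. With hats denoting averages under $\widehat m$,
$$\lambda=\widehat{pr},\qquad\gamma=2/\tau=2\widehat r,\qquad g(x,\nu)=\widehat b(x)-\widehat d(x)-\nu\widehat U(x).$$
These are the coefficients of [MT].

For continuous $p$, their mutation assumption implies (H3). In the non-compact case, take $\psi_m(x)=\psi(|x|/m)$, where $\psi$ is a smooth cutoff equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Their pointwise bound on $A$, applied to $\psi_m-\psi_m(x)$, gives $\|A\psi_m\|_\infty\le C/m$.

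For an individual of age $a$, the remaining lifetime and the mean measure of remaining birth times both have density
$$k_{x,a}(s)=r(x,a+s)S_x(a+s)/S_x(a).$$
By Scheffé's lemma, this is $L^1$-continuous in $(x,a)$. The initial histories are conditionally independent, so Chebyshev's inequality gives (H5) in probability, with
$$G=X_0(dx,da)\,k_{x,a}(\ell)\,d\ell,\qquad I(ds,dx)=\int_{a\geq0}X_0(dx,da)\,k_{x,a}(s)\,ds.$$
These limits are non-atomic as required in (d), and $Y_0=\bar X_0$.

Next we show that
$$\sup_{t\le T}\operatorname{dist}(\bar X^n_t,Y^n_t)\to0\quad\text{in probability}.\tag{14}$$
Both processes are constant between jumps of $X^n$. At time $0$ or at a jump time, condition on the past of $X^n$. By the memoryless property, the remaining schedules are independent, and each has the geometric size above. For $f\in\mathcal D$, a schedule belonging to trait $x$ gives $f$ the mean $f(x)+O(1/n)$.

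If the mass is at most $\log^2n$, Rosenthal's sixth-moment inequality bounds the conditional probability of $|Y^n(f)-\bar X^n(f)|>\varepsilon$ by $C_\varepsilon n^{-3}\log^6n$. On $\{\theta>J\}$ there are at most $C_Kn^2$ jumps. A union bound over the first $C_Kn^2$ jump times and Lemma 7 give $\sup_{t\le T}|Y^n_t(f)-\bar X^n_t(f)|\to0$ in probability. The case $f=1$ controls the masses, and uniform approximation then gives (14).

The corollary now follows from Theorem 1, once we identify when $z\equiv\Phi Y_0$. Since $z_0=X_0$, this requires $X_0=\Phi\bar X_0$.

Conversely, if $X_0=\Phi\bar X_0$, then $I=\bar X_0(dx)S_x(s)\,ds/\tau(x)$. The renewal equation is solved by $B^0=1_{\{s\geq0\}}ds\,\bar X_0(dx)/\tau(x)$. The two terms of $z_u$ are then the restrictions of $X_0$ to $\{a>u\}$ and $\{a\le u\}$. So $z_u=X_0$. ∎

**Proof of Proposition 3.** The continuous functions $x\mapsto\int_0^qS_x$ increase to $\tau$. By Dini's theorem and the continuity of uniform limits, (UI) holds exactly when $\tau$ is finite and continuous.

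Suppose $\tau$ is finite but discontinuous. Since $\tau$ is bounded away from zero, there are $x_k\to x$ with $1/\tau(x_k)\to c\ne1/\tau(x)$. Take no mutation and $b=d=U=0$, and start from $n$ newborns of trait $x_k$.

For fixed $k$, apply Corollary 2 to the one-point trait space $\{x_k\}$. The mass converges to Feller's diffusion with variance coefficient $2/\tau(x_k)$, so
$$\mathbb Ee^{-X^n_1(1)}\to\exp\Big(-\frac1{1+1/\tau(x_k)}\Big).$$
Now let $k=k(n)\to\infty$ slowly enough. Then $X^n_0\to\delta_{(x,0)}$, while $\mathbb Ee^{-X_1^n(1)}\to\exp(-1/(1+c))$. Theorem 3.1 of [MT] predicts the different value $\exp(-1/(1+1/\tau(x)))$.

Finally, both failures occur with continuous $r$ satisfying $1/(1+a)\le r\le2$, which meets [MT, Assumption 2.1]. The choice $r=1/(1+a)$ gives $\tau=\infty$. For the other failure, take $E=\{0\}\cup\{1/k:k\ge1\}$ and
$$r(0,a)=\frac2{1+a},\qquad r(1/k,a)=\frac{2-\phi_k(a)}{1+a}.$$
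Here $\phi_k$ is continuous, takes values in $[0,1]$, and has compact support in $[k,\infty)$. Let it equal $1$ on an interval starting at $k+1$ that is long enough to give $\tau(1/k)\ge2$. All mean lifetimes are finite, but $\tau(0)=1$. ∎
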